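\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\X}{\mathbf{X}}
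\newcommand{\Var}{\operatorname{Var}}

\title{\bf Limit laws and bounded relative error for untruncated importance sampling under the coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sampling probabilities under the finite-alleles coalescent are classically estimated with the Griffiths--Tavar\'e (GT) or Stephens--Donnelly (SD) importance sampler.
Favero and Koskela proved that the normalised weights of both tend to $1$ for large samples, provided that the algorithms are stopped while a positive fraction of the lineages remains.
We follow the algorithms all the way to the root.
For every mutation rate and every irreducible mutation matrix, the untruncated weight converges in distribution to a positive random variable of mean one, which is constant only for an exact proposal.
For every reversible mutation matrix and every mutation rate, the SD algorithm has bounded relative error.
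This fails without reversibility, and it fails for GT at high mutation rates, whatever the mutation matrix.
We also find the exact rate at which variance accumulates along the tree.
These results concern samples in which all alleles have positive limiting frequency.
Over all samples, the SD weights are uniformly integrable if and only if every allele can mutate directly to every other.
\end{abstract}

\section{Introduction}

Inference under the coalescent \citep{kingman1982} rests on the sampling probability $p(\n)$ of observing $n_i$ copies of allele $i$, for $i=1,\dots,d$.
For a general mutation matrix no formula for $p(\n)$ is known.
\citet{gt1994} proposed to estimate it by simulating weighted ancestral histories backwards from the data, and \citet{sd2000} obtained a much more accurate algorithm by approximating the optimal proposal distribution.
Since a history can contain arbitrarily many mutations, it is not clear that the weights even have finite variance, a concern already raised by \citet{sd2000}.
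It is still less clear how their error depends on the sample size. Most of this paper concerns the following regime.

\begin{Assumption}[Large samples]\label{ass:large}
The sample $\n=\n^{(n)}$ has size $n\to\infty$, and its allele frequencies $\y_n=\n/n$ converge to a vector $\y$ with strictly positive entries.
\end{Assumption}

In this regime, \citet{fh2022} proved that $n^{d-1}p(\n)$ converges to the stationary density of the Wright--Fisher diffusion at $\y$, and \citet{fh2024} found the scaling limit of the typed ancestral chain.
The work closest to ours is that of \citet{fk2024}, who added multiplicative costs to this scaling limit (their Theorem 3.3).
They deduced that the normalised GT and SD weights after $\lfloor tn\rfloor$ steps converge in distribution to $1$, for each fixed $t<1$ (their Theorem 5.3).
As they explain, the truncated weight contains an intractable factor, practical algorithms run to the root, and the property one would like to have is bounded relative error.
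Their simulations indicate that the variance is created near the root, which their limit does not reach.
We know of no large-sample theorem for the untruncated algorithms, apart from cases where the proposal is exact.

We remove the truncation and prove the following.
\begin{enumerate}
\item For both algorithms and all mutation parameters, the untruncated normalised weight converges in distribution to a positive limit of mean one, and a moment of order greater than one stays bounded (Theorem \ref{thm:limit}). Hence the number of replicates needed for a given relative accuracy does not grow with $n$.
\item If the mutation matrix is reversible, then SD has bounded relative error at every mutation rate (Theorem \ref{thm:rev}). Reversibility cannot be dropped, no fixed higher moment can replace the second, and SD cannot be replaced by GT (Section \ref{sect:examples}).
\item For GT, and for SD when every possible mutation can be undone in one step, the variance accumulated between $n$ and $m$ lineages is $(I(\y)+o(1))(1/m-1/n)$ as $m\to\infty$, with a constant $I(\y)$ that we identify. Bounded relative error is then decided by the spectral radii of finitely many explicit matrices (Theorems \ref{thm:profile} and \ref{thm:moments}).
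\item Without Assumption \ref{ass:large}, the SD weights are uniformly integrable over all samples exactly when all off-diagonal entries of the mutation matrix are positive. If the matrix is also reversible, one constant bounds the relative variance for every sample of every size (Theorem \ref{thm:all}).
\end{enumerate}

We adopt the cost formulation of \citet{fk2024}, but in place of a scaling limit we use estimates that are summable over the number of lineages.
Several standard ideas enter. We couple neighbouring states as in \citet{bd1997}. Spectral conditions for finite variance are familiar from Monte Carlo linear solvers, see e.g.\ \citet{jml2013}. Moments of weights are bounded by Lyapunov functions in \citet{bgl2012}.
The time-reversal identity behind Theorem \ref{thm:rev} is of the kind studied by \citet{ls1999}.

Section \ref{sect:setting} fixes the notation, and Section \ref{sect:costs} treats general costs.
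The two proposals are described in Section \ref{sect:proposals} and their weights are analysed in Section \ref{sect:IS}.
Section \ref{sect:examples} gives the counterexamples.
Proofs are collected in Section \ref{sect:proofs}, and Section \ref{sect:discussion} lists what remains open.

\section{Setting and notation}\label{sect:setting}

\subsection{The coalescent and its backward chains}

Fix $d\ge2$, a mutation rate $\theta>0$, and an irreducible stochastic $d\times d$ matrix $P$ with stationary distribution $\mu$.
We call $P$ reversible if $\mu_iP_{ij}=\mu_jP_{ji}$ for all $i,j$.
Write $|\cdot|$ for the $\ell^1$ norm, $\e_j$ for the unit vectors and $\one$ for their sum.
Let $\Delta^\circ$ be the set of probability vectors with positive entries, and $\Delta_\delta$ the set of those with all entries at least $\delta>0$. Put
\[
E_k=\{\kk\in\mathbb{Z}_{\ge0}^d:|\kk|=k\},\qquad
E_k^\delta=\{\kk\in E_k:\kk/k\in\Delta_\delta\},\qquad
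\lambda_k=\frac{\theta}{k-1+\theta}.
\]
We call $E_k$ \emph{level} $k$. A generic configuration $\kk$ always has size $k$ and frequencies $\x=\kk/k$. Likewise, an initial sample $\n$ has size $n$ and frequencies $\y_n$.

\begin{Definition}[Backward moves]
Let $k\ge2$. The coalescence move $v=j$ is allowed at $\kk$ if $k_j\ge2$, and leads to $\kk^v=\kk-\e_j$.
The mutation move $v=ij$ is allowed if $k_j\ge1$ and $P_{ij}>0$, and leads to $\kk^v=\kk-\e_j+\e_i$; here $i=j$ is permitted.
For allowed moves let
\[
K(\kk;j)=\frac{k_j-1}{k-1+\theta},\qquad
K(\kk;ij)=\lambda_kP_{ij}\frac{k_i+1-\delta_{ij}}{k}.
\]
A \emph{backward chain} $q$ assigns to each such $\kk$ a probability distribution $q(\kk;\cdot)$ whose support is the set of allowed moves.
\end{Definition}

Sums over moves are restricted to allowed moves.
Mutation moves connect any two states of a level, so every backward chain reaches level $1$ almost surely.
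We write $\Q_\n$ and $\E_\n$ for its law and expectation when started at $\n$, often omitting the subscript.
The state after $s$ moves is $\HH(s)$, and
\[
N(s)=|\HH(s)|,\qquad \X(s)=\HH(s)/N(s),\qquad \tau_m=\min\{s:N(s)=m\}.
\]

We use two known facts. First, the sampling probabilities are positive and satisfy
\begin{equation}\label{eq:recursion}
p(\kk)=\sum_vK(\kk;v)\,p(\kk^v)\quad(k\ge2),\qquad p(\e_j)=\mu_j,
\end{equation}
see \citet{gt1994}. Second,
\begin{equation}\label{eq:mixture}
p(\kk)=\frac{k!}{\prod_ik_i!}\int_{\Delta^\circ}\prod_iz_i^{k_i}\;\tilde p(\z)\,dz_1\cdots dz_{d-1},
\end{equation}
where the stationary density $\tilde p$ of the Wright--Fisher diffusion is a probability density that is smooth on $\Delta^\circ$; see \citet[Theorems 3.1 and 3.2]{shiga1981} and \citet[Section 2]{fh2022}.
By \eqref{eq:recursion}, $q^*(\kk;v)=K(\kk;v)p(\kk^v)/p(\kk)$ is a backward chain. Its law $\Q^*_\n$ is the true law of the history given the sample.

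\subsection{Costs and importance sampling}

A \emph{one-step cost} is a positive function $c(\kk;v)$ of the allowed moves.
The cumulative cost $\Pi_m$ is the product of the costs of the first $\tau_m$ moves.

\begin{Definition}[Importance weights]
The cost of a proposal $q$ is $c=K/q$. Its weights and normalised weights are
\[
L_m=\Pi_m\,p(\HH(\tau_m)),\qquad W_m=L_m/p(\n),\qquad W=W_1.
\]
We say that the moment of order $r$ is \emph{stable} if
\[
\sup_n\max_{\n\in E_n^\delta}\E_\n[W^r]<\infty\qquad\text{for every }\delta>0,
\]
and that $q$ has \emph{bounded relative error} if the second moment is stable.
\end{Definition}

The untruncated algorithm averages independent copies of $L_1$.
The variable $W_m$ is the product of the ratios $w=q^*/q$ over the first $\tau_m$ moves, so it is the density of $\Q^*_\n$ with respect to $\Q_\n$ on these moves.
In particular $W_n,W_{n-1},\dots,W_1$ is a martingale of mean one under $\Q_\n$.

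\section{Asymptotic analysis of untruncated costs}\label{sect:costs}

\begin{Definition}[Regularity]\label{def:regular}
A backward chain $q$, respectively a cost $c$, is \emph{regular} if
\begin{align*}
q(\kk;j)&=x_j+\frac{\varphi_j(\x)}k+O(k^{-2}),&
q(\kk;ij)&=\frac{\varphi_{ij}(\x)}k+O(k^{-2}),\\
\text{respectively}\quad c(\kk;j)&=1+\frac{a_j(\x)}k+O(k^{-2}),&
c(\kk;ij)&=b_{ij}(\x)+O(k^{-1}),
\end{align*}
uniformly on $E_k^\delta$ for each $\delta>0$, where the coefficients are locally Lipschitz on $\Delta^\circ$ and $b_{ij}>0$.
We set $\gamma(\x)=\sum_jx_ja_j(\x)$.
\end{Definition}

Section \ref{sect:proposals} shows that the true chain and both proposals are regular.
Let $M_{ij}(m)$ count the moves $ij$ among the first $\tau_m$ moves, and define the compensated cost
\[
R_m=\Pi_m\,(m/n)^{\gamma(\y_n)}\prod_{i,j}b_{ij}(\y_n)^{-M_{ij}(m)}.
\]

\begin{Theorem}[Convergence of costs up to the root]\label{thm:costs}
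Let $q$ and $c$ be regular, and let Assumption \ref{ass:large} hold.
\begin{enumerate}
\item For each fixed $m$, the law of the history from time $\tau_m$ onwards converges in total variation.
\item If $m=m(n)\le n$ tends to infinity, however slowly, then $R_m\to1$ in probability.
\item For each fixed $m\ge1$, $R_m$ converges in distribution to a random variable with values in $(0,\infty)$.
\end{enumerate}
The limits depend on the sequence of samples only through $\y$.
\end{Theorem}
\begin{proof}See Section \ref{proof:costs}.\end{proof}

For regular costs, the case $m\sim(1-t)n$ of (ii) corresponds to the limiting cost in \citet[Theorem 3.3]{fk2024}.
Their theorem also allows costs that depend separately on the initial sample size. Importance sampling costs do not, and we do not consider that generality.

\subsection{Heuristic explanation}

At a high level $k$, a regular chain essentially deletes a uniformly chosen lineage.
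The frequencies then change by an amount whose mean and variance are $O(k^{-2})$.
This is summable, so at level $m$ they are within about $m^{-1/2}$ of $\y_n$, however large $n$ is.
For the two proposals, the one-step ratio $w$ has mean one and variance $O(k^{-2})$, which is summable as well.
Moments of $W$ involve two further effects. Costs can be large near the boundary of the simplex, but the boundary is exponentially hard to reach at high levels. At low levels, the chain can go round a cycle of mutations many times, and this can make a moment infinite.

\section{Proposal distributions}\label{sect:proposals}

The coefficients $a_j$ and $b_{ij}$ below were computed by \citet[Propositions 4.1 and 4.2]{fk2024}.
We need in addition a bound valid on the whole of $E_k$, namely
\begin{equation}\label{eq:global}
\max_{\kk\in E_k}\sum_j(qc^r)(\kk;j)\le1+o(1),\qquad
\max_{\kk\in E_k}\sum_{i,j}(qc^r)(\kk;ij)=o(1)\qquad(k\to\infty).
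\end{equation}

\subsection{Griffiths--Tavar\'e (GT) proposal}

Here $q(\kk;v)=K(\kk;v)/f(\kk)$ with $f(\kk)=\sum_vK(\kk;v)$, so every move from $\kk$ costs $f(\kk)$.

\begin{Proposition}[Cost of one GT step]\label{prop:GT}
The GT proposal and its cost are regular, with $a_j=1-d$, $b_{ij}=1$ and $\gamma=1-d$.
The bound \eqref{eq:global} holds for $1\le r<r_0:=\infty$.
\end{Proposition}
\begin{proof}See Section \ref{proof:steps}.\end{proof}

\subsection{Stephens--Donnelly (SD) proposal}

For $\g\in E_{k-1}$, let $\hat\pi=\hat\pi(\g)$ be the positive probability vector
\begin{equation}\label{eq:pihat}
\hat\pi=\frac{\g}{k-1+\theta}(\mathrm{Id}-\lambda_kP)^{-1},
\quad\text{so that}\quad
\hat\pi=\frac{\g+\hat\alpha}{k-1+\theta}\quad\text{with }\hat\alpha=\theta\hat\pi P.
\end{equation}
For a move $j$ or $ij$ from $\kk$ we always put $\g=\kk-\e_j$. The proposal is
\begin{equation}\label{eq:SD}
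q(\kk;j)=x_j\frac{g_j}{(k-1+\theta)\hat\pi_j},\qquad
q(\kk;ij)=x_j\lambda_kP_{ij}\frac{\hat\pi_i}{\hat\pi_j}.
\end{equation}
By \eqref{eq:pihat}, the moves of a lineage of type $j$ have total probability $x_j$. The costs are
\begin{equation}\label{eq:SDcost}
c(\kk;j)=u_j,\qquad c(\kk;ij)=\frac{u_j}{u_i},\qquad
u_l=\frac{k\hat\pi_l}{g_l+1}=\frac{k}{k-1+\theta}\,\frac{g_l+\hat\alpha_l}{g_l+1}.
\end{equation}
Let $\ell$ be the least integer such that, whenever $i\ne j$ and $P_{ij}>0$, we have $(P^t)_{ji}>0$ for some $t\le\ell$.
Then $1\le\ell\le d-1$, and $\ell=1$ if $P$ is reversible.

\begin{Proposition}[Cost of one SD step]\label{prop:SD}
The SD proposal and its cost are regular, with
\[
a_j(\x)=1-\theta+\frac{\theta(\x P)_j-1}{x_j},\qquad b_{ij}=1,\qquad\gamma=1-d.
\]
The bound \eqref{eq:global} holds for $1\le r<r_0:=1+2/\ell$.
\end{Proposition}
\begin{proof}See Section \ref{proof:steps}.\end{proof}

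\subsection{Comparison with the true chain}

Let $\partial_j$ denote differentiation at $\x\in\Delta^\circ$ in the direction $\e_j-\x$.

\begin{Proposition}[One-step likelihood ratio]\label{prop:ratio}
The density $\tilde p$ is positive on $\Delta^\circ$. For either proposal, uniformly on each $E_k^\delta$,
\[
w(\kk;j)=1+\frac{\omega_j(\x)}k+O(k^{-2}),\qquad w(\kk;ij)=1+O(k^{-1}),
\]
where $\omega_j=a_j+d-1-\partial_j\log\tilde p$. In particular $q^*$ is regular.
\end{Proposition}
\begin{proof}See Section \ref{proof:ratio}.\end{proof}

\section{Asymptotic analysis of importance sampling algorithms}\label{sect:IS}

In this section $q$ is the GT or the SD proposal, with $r_0$ as in Section \ref{sect:proposals}, and
\[
I(\x)=\sum_jx_j\,\omega_j(\x)^2.
\]
We begin with the steps taken while many lineages remain.

\begin{Theorem}[Accumulation of variance]\label{thm:profile}
Let $1<r<r_0$ and $\delta>0$. There is $m_0$ such that, uniformly over $m_0\le m\le n$ and $\n\in E_n^\delta$,
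\begin{equation}\label{eq:profile}
\E_\n[W_m^r]=1+\left(\frac{r(r-1)}2I(\y_n)+O(m^{-1/2})\right)\left(\frac1m-\frac1n\right).
\end{equation}
The value $r=2$ is admissible for GT, and for SD when $\ell=1$.
\end{Theorem}
\begin{proof}See Section \ref{proof:profile}.\end{proof}

\begin{Remark}[Truncation after $\lfloor tn\rfloor$ steps]
Since $\E[W_m\log W_m]\le(\E[W_m^r]-1)/(r-1)$, Pinsker's inequality gives $\E|W_m-1|=O((1/m-1/n)^{1/2})$ for both proposals and every $P$.
For $m=n-\lfloor tn\rfloor$ we have $\tau_m\ge\lfloor tn\rfloor$.
Thus the weight after $\lfloor tn\rfloor$ steps tends to $1$ in $L^1(\Q)$ at rate $O(n^{-1/2})$, and hence in probability under both $\Q$ and $\Q^*$.
This contains the convergence of weights in \citet[Theorem 5.3]{fk2024}.
\end{Remark}

To describe the low levels, define for $k\ge2$ an irreducible nonnegative matrix indexed by $E_k$,
\[
A_k(r)_{\kk,\kk'}=\sum_{ij:\ \kk^{ij}=\kk'}(qc^r)(\kk;ij),
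\]
and let $\rho_k(r)$ be its spectral radius. These matrices do not involve the unknown $p$.
The matrix $A_k(0)$ is the proposal killed at its first coalescence, so $\rho_k(0)<1$.
Column $\kk'$ of $A_k(1)$ sums to $\sum_{i,j}\lambda_kP_{ij}k_i'/k=\lambda_k$, so $\rho_k(1)=\lambda_k<1$.

\begin{Theorem}[Moments of untruncated weights]\label{thm:moments}
Let $r\ge1$.
\begin{enumerate}
\item For any $\n\in E_n$, $\E_\n[W^r]$ is finite if and only if $\rho_k(r)<1$ for $2\le k\le n$.
\item If $r<r_0$, then $\rho_k(r)\to0$ as $k\to\infty$. If moreover $\rho_k(r)<1$ for all $k$, then the moment of some order $r'>r$ is stable.
\item For every $r>1$, either the moment of order $r$ is stable, or there are $\delta,\eta>0$ such that $\max_{\n\in E_n^\delta}\E_\n[W^r]\ge e^{\eta n}$ for infinitely many $n$.
\end{enumerate}
\end{Theorem}
\begin{proof}See Section \ref{proof:moments}.\end{proof}

So for GT, and for SD with $\ell=1$, either the relative error is bounded or the variance is infinite for every sufficiently large sample.
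The next two theorems are our main results.

\begin{Theorem}[Convergence of untruncated weights]\label{thm:limit}
Let $\theta>0$, let $P$ be irreducible, and let Assumption \ref{ass:large} hold. For both proposals, under $\Q_\n$,
\[
W\xrightarrow[n\to\infty]{\mathcal D}W_\y,\qquad\text{where }W_\y>0\text{ almost surely and }\E[W_\y]=1.
\]
The moment of some order $r>1$ is stable.
The limit is constant if and only if $q=q^*$.
Under $\Q_\n^*$, $W$ converges in distribution to the size-biased version of $W_\y$.
\end{Theorem}
\begin{proof}See Section \ref{proof:limit}.\end{proof}

The weak law of large numbers holds uniformly over a uniformly integrable family.
Therefore a prescribed relative accuracy and confidence are attained by a number of replicates that does not depend on $n$.

\begin{Theorem}[Bounded relative error]\label{thm:rev}
If $P$ is reversible, then for every $\theta>0$ the SD weight has finite variance for every sample, and the SD proposal has bounded relative error.
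Under Assumption \ref{ass:large}, $\Var(W)\to\Var(W_\y)<\infty$.
\end{Theorem}
\begin{proof}See Section \ref{proof:rev}.\end{proof}

Finally, we allow alleles to be rare or absent. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

\begin{Theorem}[Uniformity over all samples]\label{thm:all}
Let $q$ be the SD proposal.
\begin{enumerate}
\item Suppose that $P_{ij}>0$ for all $i\ne j$. Then, uniformly over all configurations,
\begin{equation}\label{eq:twosided}
p(\kk)\asymp k^{1-\theta}\prod_j(k_j+1)^{\theta(\x P)_j-1}.
\end{equation}
Moreover $\sup_n\max_{\n\in E_n}\E_\n[W^r]<\infty$ for every $r>1$ such that $\rho_k(r)<1$ for all $k$. There is always such an $r$, and $r=2$ qualifies if $P$ is reversible.
\item Suppose that some off-diagonal entry vanishes, say $P_{12}=0$. Then $W\to0$ in $\Q_\n$-probability along the samples $\n=(n-1)\e_1+\e_2$.
\end{enumerate}
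\end{Theorem}
\begin{proof}See Section \ref{proof:all}.\end{proof}

The right side of \eqref{eq:twosided} is a discrete counterpart of the measures with variable exponents that \citet{em2016} use in their heat kernel estimates for Wright--Fisher type operators.

\section{Examples with infinite moments}\label{sect:examples}

The following propositions show that Theorem \ref{thm:rev} is sharp in three respects. They are proved in Section \ref{proof:examples}.

\begin{Proposition}[The GT proposal]\label{prop:exGT}
Let $P$ be any irreducible matrix. If $d\theta^2<2(1+\theta)$, then GT has bounded relative error.
If $\theta$ is large enough, then the GT weight has infinite variance for every sample of size at least $d+1$.
\end{Proposition}

\begin{Proposition}[Non-reversible mutation]\label{prop:exSD}
Let $P_{i,i+1}=1$, with indices modulo $d$, and let $r>1$. If $\lambda_2^{(d-2)(r-1)-2}\le1/2$, then the SD weight has infinite moment of order $r$ for every sample of size at least $2$.
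In particular its variance is infinite for $d=5$ and $\theta\le1$.
When the inequality is strict, the conclusion also holds for all stochastic matrices close enough to $P$.
\end{Proposition}

Letting $d$ grow shows that the exponent $r>1$ in Theorem \ref{thm:limit} cannot be chosen independently of the model.

\begin{Proposition}[Optimality of the second moment]\label{prop:excube}
Let the types be $\{0,1\}^{t+1}$ with $t\ge2$, and let $P$ be the reversible matrix that flips a uniformly chosen site.
If $r>2t/(t-1)$ and $\theta$ is small enough, then the SD weight has infinite moment of order $r$ for every sample of size at least $t+1$.
\end{Proposition}

\section{Proofs}\label{sect:proofs}

Positive constants $C$ and $\kappa$ may change from line to line. They may depend on the model, the chain, the cost, $r$ and $\delta$, but not on levels or configurations.

\subsection{Technical framework}

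Fix $\delta>0$ and let
\begin{gather*}
\sigma=\inf\{s:\X(s)\notin\Delta_\delta\},\qquad
D_m=\max_{s\le\sigma\wedge\tau_m}|\X(s)-\X(0)|,\\
V_k=\#\{s<\sigma:N(s)=k\},\qquad U=\sum_{k=m+1}^n\frac{V_k}{k^2},\qquad\beta=\frac1m-\frac1n.
\end{gather*}

\begin{Lemma}[Concentration of frequencies]\label{lem:conc}
Suppose that a backward chain satisfies $|q(\kk;j)-x_j|\le C/k$ on $E_k^\delta$ for all $j$.
Then, for $m_0$ large enough, $m_0\le m\le n$, $m<k\le n$ and $\n\in E_n^{2\delta}$,
\begin{gather}
\Q(\sigma\le\tau_m)\le Ce^{-\kappa m},\qquad\E[D_m^4]\le Cm^{-2},\label{eq:conc}\\
\E[V_k]=1+O(1/k),\qquad\E[V_k^4]\le C,\qquad\E[U^4]\le C\beta^4.\label{eq:visits}
\end{gather}
Also, for each fixed $a>0$, $\E[e^{aU}]\le e^{3a\beta}$ once $m$ is large enough.
\end{Lemma}

\begin{proof}
Consider a step from $\kk\in E_k^\delta$ with $k>m$.
Coalescence $j$ changes $\X$ by $(\x-\e_j)/(k-1)$, and these vectors average to zero with weights $x_j$.
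Mutations have total probability $O(1/k)$ and change each coordinate by at most $1/k$.
So the increment $\eta$ of $\pm X_i$ has $|\eta|\le2/k$ and mean at most $C_1k^{-2}$.
The increment $\eta'$ of $1/N$ lies in $[0,2k^{-2}]$ and has mean at least $k^{-2}/2$.

Let $J=2C_1+32$ and $1\le t\le m/J$. Then $\xi=t\eta-Jt^2\eta'$ satisfies $|\xi|\le4t/k\le1$, so
\[
\E[e^\xi]\le1+\E[\xi]+\E[\xi^2]\le1+(C_1-J/2+16)t^2k^{-2}=1.
\]
Thus $\exp(\pm tX_i-Jt^2/N)$, stopped at $\sigma\wedge\tau_m$, is a supermartingale.
By the maximal inequality, $X_i$ deviates from $X_i(0)$ by $z\in(0,1]$ or more up to that time with probability at most $2\exp(-tz+Jt^2/m)$.
Taking $t=mz/(2J)$ gives the bound $Ce^{-mz^2/(4J)}$, which is trivial if this $t$ is less than $1$.
Hence $\Q(D_m\ge z)\le Ce^{-\kappa mz^2}$ for all $z$. This implies \eqref{eq:conc}, since $\sigma\le\tau_m$ forces $D_m\ge\delta$.

Given the history up to $\tau_k$, the event $V_k>t$ requires $t$ consecutive mutations from states in $E_k^\delta$, and so has probability at most $(C/k)^t\le2^{-t}$.
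Also $V_k\ge1$ unless $\sigma\le\tau_k$.
Together with Minkowski's inequality and $\sum_{k=m+1}^nk^{-2}\le\beta$, this gives \eqref{eq:visits}.
The conditional expectation of $e^{aV_k/k^2}$ is at most $e^{3a/k^2}$ when $a/k^2$ is small, and successive conditioning gives the last claim.
\end{proof}

\subsection{Convergence of costs -- Proof of Theorem \ref{thm:costs}}\label{proof:costs}

\subsubsection{The history near the root}

By the Markov property, it suffices for (i) to show that $\Phi(\n)=\E_\n[F(\HH(\tau_m))]$ converges for each $F:E_m\to[0,1]$.
We first prove that, for every $\delta>0$,
\begin{equation}\label{eq:lip}
|\Phi(\n)-\Phi(\n')|\le Cn^{-2/3}|\n-\n'|,\qquad\n,\n'\in E_n^{2\delta}.
\end{equation}
One can pass from $\n$ to $\n'$ within $E_n^{2\delta}$ by changing the types of $|\n-\n'|/2$ lineages one at a time.
So we may assume that $\n'=\n-\e_{j_0}+\e_{i_0}$ and that $n$ is large.

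Let $\nu_\kk$ be the law of the decrement $\kk-\HH(\tau_{k-1})$ under $\Q_\kk$, and write $[\z]$ for the unit mass at $\z$.
Starting from $\kk\in E_k^\delta$, two or more mutations precede the first coalescence with probability $O(k^{-2})$. Hence, in total variation,
\[
\nu_\kk=\sum_l\Big(x_l+\frac{\varphi_l(\x)}k\Big)[\e_l]
+\frac1k\sum_{i,j,l}\varphi_{ij}(\x)x_l\,[\e_j-\e_i+\e_l]+O(k^{-2}).
\]
If $\kk'=\kk-\e_{j_0}+\e_{i_0}$ also lies in $E_k^\delta$, the Lipschitz property of the coefficients gives
\[
\nu_\kk-k^{-1}[\e_{j_0}]=\nu_{\kk'}-k^{-1}[\e_{i_0}]+O(k^{-2}).
\]
For large $k$, the two measures compared here are nonnegative and have mass $1-1/k$.
We can therefore couple the decrements as follows. With probability $1/k$ they are $\e_{j_0}$ and $\e_{i_0}$, and the chains meet. Otherwise they are equal, except on a failure event of probability $O(k^{-2})$.

Apply this coupling level by level from $(\n,\n')$. Stop when the chains meet, a failure occurs, one of the frequency vectors is outside $\Delta_\delta$, or level $n_0=\lfloor n^{1/3}\rfloor\ge m$ is reached.
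The coupling survives to level $k$ with probability at most $\prod_{l=k+1}^n(1-1/l)=k/n$.
By \eqref{eq:conc}, the chains fail to meet with probability at most
\[
\frac{n_0}n+\sum_{k=n_0+1}^n\frac kn\,\frac C{k^2}+Ce^{-\kappa n_0}\le Cn^{-2/3}.
\]
This proves \eqref{eq:lip}.

Now choose $\delta$ with $\y\in\Delta_{3\delta}$. For large $l$, choose $\kk^{(l)}\in E_l$ with $|\kk^{(l)}/l-\y|\le d/l$.
We have $\Phi(\n)=\E_\n[\Phi(\HH(\tau_l))]$, so \eqref{eq:lip}, with $\delta/2$ in place of $\delta$, yields
\[
|\Phi(\n)-\Phi(\kk^{(l)})|\le\Q(\sigma\le\tau_l)+Cl^{1/3}\big(\E[D_l]+|\y_n-\y|+d/l\big).
\]
By \eqref{eq:conc}, the upper limit of the right side as $n\to\infty$ is $O(l^{-1/6})$.
Hence $\Phi(\n)$ is a Cauchy sequence, which proves (i).

\subsubsection{The compensated cost}

Write $\log R_m=\sum_{s<\tau_m}\xi_s$, where the step from $\kk=\HH(s)$ contributes
\[
\xi_s=\log c(\kk;j)+\gamma(\y_n)\log(1-1/k)\qquad\text{or}\qquad
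\xi_s=\log c(\kk;ij)-\log b_{ij}(\y_n).
\]
Let $s<\sigma$ and put $\varepsilon_s=|\X(s)-\y_n|\le D_{k-1}$.
The first expression is $(a_j(\x)-\gamma(\y_n))/k+O(k^{-2})$. The second is $O(\varepsilon_s+1/k)$ and occurs with probability $O(1/k)$.
Given the past, $\xi_s$ thus has mean $O(\varepsilon_s/k+k^{-2})$ and second moment $O(\varepsilon_s^2/k+k^{-2})$.
By Lemma \ref{lem:conc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:VD}
\E[V_kD_{k-1}]=O(k^{-1/2}),\qquad\E[V_kD_{k-1}^2]=O(k^{-1}).
\end{equation}
In the Doob decomposition of $\sum_{s<\sigma\wedge\tau_m}\xi_s$, the predictable part therefore has $L^1$ norm at most $C\sum_{k>m}k^{-3/2}$, and the martingale part has second moment at most $C\sum_{k>m}k^{-2}$.
It follows that, for $m_0\le m\le n$ and $\n\in E_n^{2\delta}$,
\begin{equation}\label{eq:Rsmall}
\Q(|\log R_m|>z)\le Cz^{-1}m^{-1/2}+Ce^{-\kappa m}.
\end{equation}
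This proves (ii).

For fixed $l>m$, the ratio $R_m/R_l$ is a function of $\y_n$ and of the history after $\tau_l$, and it is continuous in $\y_n$.
So $\log(R_m/R_l)$ converges in distribution by (i).
Taking $l$ large and applying \eqref{eq:Rsmall} to $R_l$ shows that the laws of $\log R_m$ form a Cauchy sequence in the Prokhorov metric on $\mathbb R$. This proves (iii).
Interlacing two sequences of samples with the same $\y$ shows that they give the same limits. \qed

\subsection{Cost of one step -- Proofs of Propositions \ref{prop:GT} and \ref{prop:SD}}\label{proof:steps}

For every $\kk$,
\begin{equation}\label{eq:Kmass}
\sum_jK(\kk;j)\le1-\lambda_k,\qquad\sum_{i,j}K(\kk;ij)\le\lambda_k\Big(1+\frac dk\Big),\qquad f(\kk)\le1+\frac{\lambda_kd}k.
\end{equation}
Since $qc^r=Kc^{r-1}$, this gives \eqref{eq:global} for GT. If all $k_j\ge1$, then
\[
f(\kk)=\frac{k-d+\theta+\theta(d-\operatorname{tr}P)/k}{k-1+\theta}=1-\frac{d-1}k+O(k^{-2}).
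\]
So the GT cost is regular, and hence so is $q=K/c$.

For SD, $0\le\hat\alpha_l\le\theta$, so \eqref{eq:pihat} gives
\begin{equation}\label{eq:alphahat}
\hat\pi=\x+O(1/k),\qquad\hat\alpha=\theta\x P+O(1/k)\qquad\text{uniformly on }E_k.
\end{equation}
Substitution in \eqref{eq:SDcost} gives the stated expansion of $c$ on $E_k^\delta$, and hence regularity of $q$.

On all of $E_k$ we have $u_l\le1+C/(g_l+1)$, and $u_l\ge\kappa$ if $g_l\ge1$. Thus
\[
\sum_jK(\kk;j)u_j^{r-1}\le\sum_j\frac{k_j-1}{k-1+\theta}\Big(1+\frac C{k_j}\Big)\le1+\frac Ck.
\]
Mutations $ij$ with $i=j$ or $g_i\ge1$ have bounded cost, so they contribute $O(1/k)$ to the second sum in \eqref{eq:global}.
For any other mutation, $K(\kk;ij)\le Ck^{-2}$ and $c(\kk;ij)\le\hat\pi_j/\hat\pi_i$.
Iterating $\hat\pi\ge\lambda_k\hat\pi P$ gives $\hat\pi_i\ge\lambda_k^t(P^t)_{ji}\hat\pi_j$ for all $t$, so $\hat\pi_j/\hat\pi_i\le Ck^\ell$.
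These mutations contribute $O(k^{\ell(r-1)-2})$, which tends to zero for $r<1+2/\ell$. \qed

\subsection{One-step likelihood ratio -- Proof of Proposition \ref{prop:ratio}}\label{proof:ratio}

By \eqref{eq:mixture}, $G(\kk):=p(\kk)(k+d-1)!/k!$ equals $\E[\tilde p(\mathbf Z)]$, where $\mathbf Z$ is Dirichlet with parameter $\kk+\one$.
Let $\kk\in E_k^\delta$. Multinomial probabilities are at most one, so by Pinsker's inequality the density of $\mathbf Z$ at $\z$ is at most
\[
(k+d)^{d-1}\prod_i(z_i/x_i)^{k_i}\le(k+d)^{d-1}e^{-k|\z-\x|^2/2}.
\]
As $\tilde p$ is integrable, we may replace it, with an exponentially small error, by a smooth function of compact support in $\Delta^\circ$ that agrees with it on $\Delta_{\delta/2}$.
The first and second moments of $\mathbf Z-\x$ are $(1-dx_i)/k+O(k^{-2})$ and $x_i(\delta_{ij}-x_j)/k+O(k^{-2})$. Its third and fourth moments are $O(k^{-2})$.
Taylor's formula gives a smooth function $\tilde p_1$ such that
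\begin{equation}\label{eq:G}
G(\kk)=\tilde p(\x)+\tilde p_1(\x)/k+O(k^{-2})\qquad\text{uniformly on }E_k^\delta.
\end{equation}
The Dirichlet representation and the leading term are due to \citet{fh2022}.

Take either proposal, and multiply the cost of the final coalescence $2\e_j\to\e_j$ by $\mu_j$.
The cost remains regular, and now $R_1=n^{d-1}L_1$. By Theorem \ref{thm:costs}, under Assumption \ref{ass:large},
\begin{equation}\label{eq:Llimit}
n^{d-1}L_1\xrightarrow{\mathcal D}R_\y\in(0,\infty).
\end{equation}
By Fatou's lemma, $\tilde p(\y)=\lim n^{d-1}\E[L_1]\ge\E[R_\y]>0$, and $\y\in\Delta^\circ$ was arbitrary.

The frequencies of $\kk-\e_j$ are $\x-(\e_j-\x)/(k-1)$. Hence \eqref{eq:G} gives
\[
\frac{p(\kk-\e_j)}{p(\kk)}=\frac{k+d-1}k\,\frac{G(\kk-\e_j)}{G(\kk)}
=1+\frac{d-1-\partial_j\log\tilde p(\x)}k+O(k^{-2}),
\]
and similarly $p(\kk^{ij})/p(\kk)=1+O(1/k)$.
It remains to use $w(\kk;v)=c(\kk;v)p(\kk^v)/p(\kk)$ and $q^*=qw$. \qed

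\subsection{Accumulation of variance -- Proof of Theorem \ref{thm:profile}}\label{proof:profile}

We prove \eqref{eq:profile} for any $r>1$ with the following property: for some $m_1\ge1$,
\begin{equation}\label{eq:subexp}
\limsup_{k\to\infty}\frac1k\log S_k\le0,\qquad\text{where }S_k=\max_{\kk\in E_k}\E_\kk[L_{m_1}^r].
\end{equation}
This holds when $r<r_0$. Indeed, let $\varepsilon_k\to0$ bound both $o(1)$ terms in \eqref{eq:global}, and choose $m_1$ with $\varepsilon_k<1$ for $k>m_1$.
Summing over the number of mutations at level $k$ gives $S_k\le S_{k-1}(1+\varepsilon_k)/(1-\varepsilon_k)$.

Let $Z(\kk)=\sum_v(qw^r)(\kk;v)$. Since $\sum_vqw=1$, we have $Z\ge1$, and Proposition \ref{prop:ratio} gives
\begin{equation}\label{eq:Z}
\log Z(\kk)=\frac{r(r-1)}2\,\frac{I(\x)}{k^2}+O(k^{-3})\qquad\text{on }E_k^\delta.
\end{equation}
The backward chain $\tilde q=qw^r/Z$ satisfies the hypothesis of Lemma \ref{lem:conc}. Write $\tilde\Q$ and $\tilde\E$ for its law and expectation.
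As $\delta$ is arbitrary, we may take $\n\in E_n^{2\delta}$. Let $m\ge m_1$ be large, and put $T=\sigma\wedge\tau_m$ and $\Lambda=\sum_{s<T}\log Z(\HH(s))$.
Summing over histories up to time $T$ gives
\begin{equation}\label{eq:tilt}
\E_\n[W_m^r]=\tilde\E_\n\big[e^\Lambda\,\E_{\HH(T)}[W_m^r]\big].
\end{equation}
We have $0\le\Lambda\le CU$, so $\tilde\E[e^{2\Lambda}]\le C$ and $\tilde\E[\Lambda^4]\le C\beta^4$.

The inner expectation in \eqref{eq:tilt} is at least $1$, and equals $1$ if $T=\tau_m$.
Otherwise $\HH(T)=\kk\in E_k^{\delta/2}$ for some $k>m$, and $\sigma\le\tau_{k-1}$.
In that case $p(\kk)\ge\kappa k^{1-d}$ by \eqref{eq:G}, while $\E_\kk[L_m^r]\le S_k$ by the martingale property and Jensen's inequality.
By the Cauchy--Schwarz inequality, \eqref{eq:conc} and \eqref{eq:subexp},
\[
0\le\E_\n[W_m^r]-\tilde\E[e^\Lambda]
\le C\sum_{k=m+1}^n\tilde\Q(\sigma\le\tau_{k-1})^{1/2}k^{r(d-1)}S_k
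\le C\sum_{k=m+1}^ne^{-\kappa k}=O(\beta/m).
\]
Next, $0\le e^\Lambda-1-\Lambda\le\Lambda^2e^\Lambda$, so $\tilde\E[e^\Lambda]=1+\tilde\E[\Lambda]+O(\beta^2)$.
By \eqref{eq:Z}, \eqref{eq:visits} and \eqref{eq:VD}, the steps from level $k$ contribute
\[
k^{-2}\big(\tfrac12r(r-1)I(\y_n)+O(k^{-1/2})\big)
\]
to $\tilde\E[\Lambda]$. Since $\sum_{k=m+1}^nk^{-2}=\beta(1+O(1/m))$, this proves \eqref{eq:profile}. \qed

\subsection{Moments of untruncated weights -- Proof of Theorem \ref{thm:moments}}\label{proof:moments}

(i) Let $s_k$ be the vector $(\E_\kk[L_1^r])_{\kk\in E_k}$. Decomposing at the first coalescence gives
\[
s_k=\sum_{t\ge0}A_k(r)^t\,\bar s_k,\qquad\bar s_k(\kk)=\sum_j(qc^r)(\kk;j)\,s_{k-1}(\kk-\e_j).
\]
By the Perron--Frobenius theorem, all entries of $\sum_tA_k(r)^t$ are positive and finite if $\rho_k(r)<1$, and all are infinite otherwise.
The vector $\bar s_k$ is nonzero. It is finite if $s_{k-1}$ is finite, and has an infinite entry if all entries of $s_{k-1}$ are infinite. Induction on $k$ proves (i).

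By the Markov property,
\[
\E_\n[W^r]\le\E_\n[W_m^r]\max_{\kk\in E_m}\E_\kk[W^r].
\]
Taking $m=m_0$ and using Section \ref{proof:profile}, we see that a moment of order $r>1$ is stable whenever it is finite for all samples and \eqref{eq:subexp} holds.

(ii) Fix $r''\in(r,r_0)$. For $1\le r'\le r''$ we have $c^{r'}\le c+c^{r''}$. So by \eqref{eq:global}, the row sums of $A_k(r')$ tend to zero uniformly in such $r'$.
Only finitely many $k$ remain to be considered, and each $\rho_k$ is continuous.
Hence, if $\rho_k(r)<1$ for all $k$, the same holds for some $r'\in(r,r'')$. By (i) and the preceding paragraph, the moment of order $r'$ is stable.

(iii) If \eqref{eq:subexp} holds with $m_1=1$, then the moment is finite for all samples by (i), and so it is stable.
Otherwise there are $\eta>0$ and configurations $\kk$ of arbitrarily large size with $\E_\kk[L_1^r]\ge e^{\eta k}$.
Let $\varepsilon\in(0,1)$, $t=\lceil\varepsilon k\rceil$ and $\n=\kk+t\one$, so that $n\le(d+1)k$ and $\y_n\in\Delta_{\varepsilon/(d+1)}$.
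Go from $\n$ to $\kk+\one$ by $t-1$ coalescences of each type. Then go to $\kk$ in at most $d^2$ moves, by mutating each surplus lineage to a type present in $\kk$ and coalescing it.
The product $K_0$ of the coefficients $K$ along this path satisfies
\[
K_0\ge\left(\frac{(t-1)!}{(Ck)^{t-1}}\right)^d(\kappa k^{-2})^{d^2}
\ge\exp\big(-Ck\,\varepsilon\log(C/\varepsilon)\big)
\]
for large $k$, with $C$ independent of $\varepsilon$.
Since $qc^r\ge K^r$ and $p\le1$, we obtain $\E_\n[W^r]\ge K_0^re^{\eta k}\ge e^{\eta k/2}$ if $\varepsilon$ is small. \qed

\subsection{Convergence of untruncated weights -- Proof of Theorem \ref{thm:limit}}\label{proof:limit}

By \eqref{eq:G} and \eqref{eq:Llimit}, $W$ converges in distribution to $W_\y=R_\y/\tilde p(\y)>0$.
Since $\rho_k(1)<1$ for all $k$, Theorem \ref{thm:moments}(ii) gives a stable moment of order greater than one.
So the weights are uniformly integrable. Therefore $\E[W_\y]=1$, and $\E[WF(W)]\to\E[W_\y F(W_\y)]$ for bounded continuous $F$, which is the statement under $\Q^*$.

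If $q=q^*$, then $W=1$. Suppose instead that they differ at some state of level $m$.
That state can be reached from every state of $E_m$, so $\chi=\max_{\kk\in E_m}\E_\kk[W^{1/2}]<1$ by the strict Jensen inequality.
For $n\ge m$, the Markov property gives $\E_\n[W^{1/2}]\le\chi\E_\n[W_m^{1/2}]\le\chi$.
Thus $\E[W_\y^{1/2}]<1$, and $W_\y$ is not constant. \qed

\subsection{Bounded relative error -- Proof of Theorem \ref{thm:rev}}\label{proof:rev}

Consider a move $ij$ from $\kk=\g+\e_j$ to $\kk'=\g+\e_i$.
By reversibility the move $ji$ from $\kk'$ to $\kk$ is allowed, and it uses the same vector $\hat\pi=\hat\pi(\g)$.
From \eqref{eq:SD} and \eqref{eq:SDcost},
\[
(qc^2)(\kk;ij)=\lambda_kP_{ij}\frac{(g_i+1)^2}{k(g_j+1)}\,\frac{\hat\pi_j}{\hat\pi_i},\qquad
q(\kk';ji)=\lambda_kP_{ji}\frac{g_i+1}k\,\frac{\hat\pi_j}{\hat\pi_i}.
\]
The factors involving $\hat\pi$ agree. With $\phi(\kk)=\prod_l\mu_l^{k_l}/k_l!$ and $P_{ij}/P_{ji}=\mu_j/\mu_i$, we get
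\[
\frac{(qc^2)(\kk;ij)}{q(\kk';ji)}=\frac{\mu_j(g_i+1)}{\mu_i(g_j+1)}=\frac{\phi(\kk)}{\phi(\kk')}.
\]
Consequently
\[
A_k(2)=\operatorname{diag}(\phi)\,A_k(0)^{\mathsf T}\operatorname{diag}(\phi)^{-1},
\qquad\text{and so}\qquad\rho_k(2)=\rho_k(0)<1
\]
for every $k\ge2$. As $r_0=3$, Theorem \ref{thm:moments} shows that the variance is finite for every sample and that a moment of order greater than two is stable.
Convergence of the variance then follows from Theorem \ref{thm:limit}. \qed

\subsection{Uniformity over all samples -- Proof of Theorem \ref{thm:all}}\label{proof:all}

\subsubsection{All mutations possible}

In this part, all estimates are uniform on $E_k$ for large $k$.
We compare $p$ with the parent-independent sampling formula, evaluated at a state-dependent parameter:
\[
h(\kk,\alpha)=\frac{k!}{\Gamma(k+\theta)}\prod_l\frac{\Gamma(k_l+\alpha_l)}{k_l!},\qquad h(\kk)=h(\kk,\theta\x P).
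\]
The hypothesis gives $\theta(\x P)_l\ge\kappa(1-x_l)$. So $k_l+\theta(\x P)_l\ge\kappa$, and Stirling's formula shows that $h(\kk)$ is comparable to the right side of \eqref{eq:twosided}.
Let $\zeta(\kk;v)=c(\kk;v)h(\kk^v)/h(\kk)$. We claim that, for each fixed $r\ge1$,
\begin{equation}\label{eq:lyap}
\sum_v(q\zeta^r)(\kk;v)=1+O(k^{-2}\log^2k),\qquad\sum_{i,j}(q\zeta^r)(\kk;ij)=O(1/k).
\end{equation}

Let $\alpha=\theta\x P$, and let $\alpha'=\alpha+O(1/k)$ be the corresponding vector for $\kk^v$.
If $g_l=0$ then $x_l\le1/k$, so in all cases $g_l+\alpha_l\ge\kappa(g_l+1)$. By \eqref{eq:alphahat},
\[
t_l:=\frac{g_l+\hat\alpha_l}{g_l+\alpha_l}=1+O\Big(\frac1{k(g_l+1)}\Big).
\]
By \eqref{eq:SDcost}, $c(\kk;v)h(\kk^v,\alpha)/h(\kk,\alpha)$ equals $t_j$ for $v=j$, and $t_j/t_i$ for $v=ij$.
The digamma function $\psi$ has a bounded derivative on $[\kappa,\infty)$, so
\[
\log\frac{h(\kk^v,\alpha')}{h(\kk^v,\alpha)}=\sum_l\psi(k_l^v+\alpha_l)(\alpha_l'-\alpha_l)+O(k^{-2}).
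\]
It follows that $\log\zeta=O(k^{-1}\log k)$ for every move.
For coalescence $j$ we have $\alpha'-\alpha=\theta(\x-\e_j)P/(k-1)$. Using $\psi(z+1)-\psi(z)=1/z$, we find
\[
\log\zeta(\kk;j)=B_j+O\Big(\frac1{kk_j}\Big),\qquad
B_j=\frac\theta{k-1}\sum_l\psi(k_l+\alpha_l)\big((\x-\e_j)P\big)_l.
\]
Here $B_j=O(k^{-1}\log k)$ is defined for all $j$, and $\sum_{j=1}^dx_jB_j=0$.
Moreover $0\le x_j-q(\kk;j)\le C/k$ for all $j$. This follows from $q(\kk;j)=x_jg_j/(g_j+\hat\alpha_j)$ if $k_j\ge2$, and from $q(\kk;j)=0$ otherwise.
In particular, mutations have total probability $O(1/k)$.
Together these estimates give $\sum_vq\log\zeta=O(k^{-2}\log k)$, and expanding $\zeta^r=e^{r\log\zeta}$ proves \eqref{eq:lyap}.

Let $A$ be the matrix on $E_k$ formed by the mutation terms of $q\zeta^r$, and let $b$ be the vector of sums of its coalescence terms.
The expected product of the factors $\zeta^r$ up to and including the first coalescence is the vector $(\mathrm{Id}-A)^{-1}b$. Writing $1$ for the constant vector, \eqref{eq:lyap} gives
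\[
(\mathrm{Id}-A)^{-1}b-1=(\mathrm{Id}-A)^{-1}(b+A1-1)=O(k^{-2}\log^2k).
\]
These errors are summable. So, for a fixed large $m$ and all samples of size $n\ge m$,
\[
\tfrac12\le\E_\n\big[\big(\Pi_m\,h(\HH(\tau_m))/h(\n)\big)^r\big]\le2.
\]
As $h$ and $p$ are comparable on the finite set $E_m$, this says that $\E_\n[L_m^r]\asymp h(\n)^r$.
The case $r=1$ gives $p\asymp h$, which is \eqref{eq:twosided}.
For general $r$ it follows that $\E_\n[W_m^r]$ is bounded over all samples.
If $\rho_k(r)<1$ for all $k$, then the Markov property and Theorem \ref{thm:moments}(i) bound $\E_\n[W^r]$ as well.
This spectral condition was verified for some $r>1$ in Section \ref{proof:moments}(ii), starting from $\rho_k(1)<1$, and for $r=2$ and reversible $P$ in Section \ref{proof:rev}. \qed

\subsubsection{A missing mutation}

Let $P_{12}=0$ and $\sv_k=(k-1)\e_1+\e_2$. We show that the true chain leaves the lineage of type $2$ untouched for much longer than the proposal does.

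By \eqref{eq:mixture}, $\pi_i(\g)=(g_i+1)p(\g+\e_i)/(kp(\g))$ defines a probability vector for $\g\in E_{k-1}$. The true chain is given by \eqref{eq:SD} with $\pi$ in place of $\hat\pi$.
For $\kk\in\{k\e_1,\sv_k\}$, the inequality $q^*(\kk;1)\le1$ forces $\pi_1(\kk-\e_1)\ge1-C/k$. Hence $\pi_i(\kk-\e_1)\le C/k$ for $i\ne1$.
At both states, the moves $i1$ with $i\ne1$ therefore have true probability $O(k^{-2})$, and the move $11$ has true probability $\theta P_{11}/k+O(k^{-2})$.

Put $\eta_k=\sum_iq^*(\sv_k;i2)$ and $\chi_k=(k-1)p(\sv_k)/p(k\e_1)$.
With $\pi=\pi((k-1)\e_1)$ we have $\pi_2=\pi_1\chi_k/(k(k-1))$. Since $P_{12}=0$, for large $k$,
\begin{equation}\label{eq:eta}
\eta_k=\frac{\lambda_k}k\sum_{i\ne1}P_{i2}\frac{\pi_i}{\pi_2}\le\frac C{k\chi_k}.
\end{equation}
On the other hand, the definition of $q^*$ gives
\[
\frac{\chi_{k-1}}{\chi_k}=\frac{q^*(\sv_k;1)}{q^*(k\e_1;1)}
=\frac{1-\theta P_{11}/k-\eta_k+O(k^{-2})}{1-\theta P_{11}/k+O(k^{-2})}\le1-\eta_k+O(k^{-2}).
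\]
If $\sum_k\eta_k=\infty$, then $\chi_k\to\infty$, and \eqref{eq:eta} gives $\eta_k=o(1/k)$.
Thus, whether or not this series converges, $\sum_{\varepsilon n<k\le n}\eta_k\to0$ for every $\varepsilon\in(0,1)$.

Start from $\sv_n$, and let $\mathcal G_n$ be the event that only the moves $1$ and $11$ occur before level $m=\lfloor\varepsilon n\rfloor$ is reached.
The estimates above show that $\Q^*(\mathcal G_n)\to1$.
The proposal moves the lineage of type $2$ with probability $1/k$ at $\sv_k$, so $\Q(\mathcal G_n)\le\prod_{k=m+1}^n(1-1/k)\le\varepsilon$. Therefore
\[
\E[W\wedge1]\le\Q(\mathcal G_n)+\Q^*(\mathcal G_n^c)\le\varepsilon+o(1),
\]
and $\varepsilon$ was arbitrary. \qed

\subsection{Infinite moments -- Proofs of Propositions \ref{prop:exGT}--\ref{prop:excube}}\label{proof:examples}

\subsubsection{Griffiths--Tavar\'e}

We have $A_k(2)=\operatorname{diag}(f)A_k(1)$, so \eqref{eq:Kmass} gives $\rho_k(2)\le\lambda_k(1+\lambda_kd/k)\le\lambda_2(1+\lambda_2d/2)$.
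The last expression is less than one when $d\theta^2<2(1+\theta)$, and then Theorem \ref{thm:moments}(ii) applies.

Now fix $k=d+1$ and let $\theta\to\infty$. Then $f\to\bar f>0$ and $A_k(r)\to\bar A(r)=\operatorname{diag}(\bar f)^{r-1}\bar A(1)$.
These matrices are irreducible, the rows of $\bar A(0)$ sum to one, and the columns of $\bar A(1)$ sum to one.
Let $\bar A(2)\phi=\bar\rho\phi$ with $\phi>0$. By the Cauchy--Schwarz inequality in each row,
\[
\bar A(1)\sqrt\phi\le\sqrt{\bar A(2)\phi}=\sqrt{\bar\rho}\sqrt\phi.
\]
Summing over states gives $\bar\rho\ge1$. If $\bar\rho=1$, equality holds in each row, which means that $\bar f(\kk)^2\phi(\kk')=\phi(\kk)$ whenever a mutation leads from $\kk$ to $\kk'$.
But $\bar f=1+(d-\operatorname{tr}P)/k>1$ at each of the states $\one+\e_j$, and each of them has a move to another.
This is impossible at the one where $\phi$ is smallest.
So $\bar\rho>1$, hence $\rho_{d+1}(2)>1$ for large $\theta$, and Theorem \ref{thm:moments}(i) applies. \qed

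\subsubsection{Stephens--Donnelly}

By Theorem \ref{thm:moments}(i), it suffices in each case to find a closed path of mutations at the relevant level $k$ along which the product of $qc^r=Kc^{r-1}$ is at least one, since then $\rho_k(r)\ge1$.

For Proposition \ref{prop:exSD}, let $\lambda=\lambda_2$. Then $\hat\pi_j(\e_i)$ is proportional to $\lambda^{(j-i)\bmod d}$.
The two moves
\[
2\e_j\longrightarrow\e_j+\e_{j-1}\longrightarrow2\e_{j-1}
\]
have coefficients $K$ equal to $\lambda/2$ and $\lambda$, and costs $\lambda^{1-d}/2$ and $2\lambda$.
Together they contribute $\frac12\lambda^{2-(d-2)(r-1)}\ge1$, and $d$ such pairs close the path.
The product along this fixed path is continuous in $P$, which gives the last assertion of the proposition.

For Proposition \ref{prop:excube}, fix the level and let $\theta\to0$. Then $K\asymp\theta$ for each mutation. By \eqref{eq:pihat}, $\hat\pi_j(\g)\asymp\theta^D$, where $D$ is the Hamming distance from $j$ to the nearest type present in $\g$.
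Start with $t+1$ lineages: one carrying the zero word, and one for each of the first $t$ sites carrying a single $1$ at that site.
Flip site $t+1$ on the latter $t$ lineages, one after another.
Each flip raises the distance to the nearest other lineage from $1$ to $2$, so its cost is of order $\theta^{-1}$.
Then flip site $t+1$ on the remaining lineage. This lowers its distance from $2$ to $1$, at a cost of order $\theta$.
The resulting configuration is the mirror image of the initial one, so repeating the procedure closes the path.
The product along the path is of order $\theta^{2(t+1-(r-1)(t-1))}$, which tends to infinity if $r>2t/(t-1)$. \qed

\section{Discussion}\label{sect:discussion}

\citet{fk2024} inferred from their limit theorem and simulations that coalescent importance weights acquire their variability near the root.
Theorems \ref{thm:profile} and \ref{thm:limit} prove this for the algorithms as they are actually run.
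The untruncated analysis also separates the two proposals: under reversible mutation SD always has bounded relative error, whereas GT has infinite variance once the mutation rate is high.

One case of the classification is incomplete. For SD with $\ell\ge2$, Theorem \ref{thm:moments} characterises finite variance and shows that an unbounded second moment is at least exponentially large along some sequence of samples. We do not know whether finite variance for all samples implies bounded relative error in that case.

Our constants depend on $d$, $\theta$ and $P$, and we have not estimated this dependence.
The results therefore do not address sequence models in which $d$ grows with $n$, or the infinite sites model.
Theorem \ref{thm:all}(ii) identifies one obstacle: a single lineage several mutations away from the rest of the sample is moved too early by the SD proposal. A proposal that is efficient for all such data would have to correct this.

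\end{document}
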